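# A moving boundary problem for electric breakdown in any dimension: real spectrum and uniform eigenvalue asymptotics

Claude

*Autonomous unpublished manuscript*

## Abstract

Laplacian growth with kinetic undercooling, a model for streamer discharges, has translating balls as solutions in every dimension $d\ge2$. We determine their spectrum of linear perturbations, including the physical case $d=3$, where conformal mapping is not available. Suppose the regularization parameter satisfies $(d-2)\epsilon(\epsilon-1)\le1$, as every $\epsilon\le1$ does. Then the spectrum is discrete and, apart from translations, real and negative. We prove that $\lambda_n=-\alpha_n\epsilon^{1/2}(1+O(\epsilon))$ as $\epsilon\downarrow0$. We also prove an asymptotic law for large $n$ that is uniform in $\epsilon$. It describes, through an elliptic integral, the crossover from $|\lambda_n|\sim1.13254\,\epsilon^{1/2}n^{3/2}$ to $|\lambda_n|\sim n$.

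## 1 Introduction

A streamer is an ionized body that advances into a gas under a strong electric field. When its surface charge layer is thin, the layer can be replaced by an interface moving in a harmonic potential. The ratio $\epsilon$ of layer thickness to radius then enters through a boundary condition of kinetic undercooling type. The model is physically meaningful for small $\epsilon$, and its simplest solution is a ball moving at constant speed.

The published stability theory concerns the plane. Meulenbroek, Ebert and Schäfer [1,2] solved the linearized problem for $\epsilon=1$ and found $\lambda_n=-n$. Tanveer, Schäfer, Brau and Ebert [3] proved for all $\epsilon>0$ that the spectrum is discrete and that nonzero eigenvalues have negative real part. Their computations suggested real eigenvalues of the form $-\alpha_n\epsilon^{1/2}$, and a formal WKB analysis gave $\alpha_n\approx1.13254\,(n+\frac12)^{3/2}$. Kao et al. [4] studied the initial value problem, and Günther and Prokert [5] constructed nonsmooth travelling waves near the circle.

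This paper goes beyond these works in two directions. First, it locates the spectrum in dimensions $d\ge3$, proving reality, simplicity in each symmetry class, and an explicit gap. Second, it proves the scaling laws in every dimension, the plane included, and extends them to a law that is uniform in $\epsilon$.

Our main tool is a Jost solution of a three-term recurrence, continued to complex harmonic degree. For Jost solutions of Jacobi matrices with growing entries, see [6]. The idea of deducing reality from the zeros of a second spectral determinant goes back to Dorey, Dunning and Tateo [7]; see also [8]. We combine it with the classical Hermite–Biehler argument [9] and with the positivity of imaginary shifts familiar from functional-difference operators [10].

Section 2 formulates the problem and states the results. Sections 3 and 4 treat discreteness and stability, Section 5 reality, and Section 6 the asymptotics. Section 7 draws consequences for the time evolution, and Section 8 concludes. Two appendices contain auxiliary results.

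## 2 Reformulation by spherical harmonics

### 2.1 Problem formulation

Outside the body in $\mathbb R^d$ the potential is harmonic. On the interface,
$$v_n=\partial_n\varphi,\qquad \varphi=\epsilon\,\partial_n\varphi .\tag{1}$$
At infinity $\varphi=x_1+\text{const}+O(r^{1-d})$. The constant is free, and the absence of a monopole term expresses charge neutrality. The volume is therefore conserved.

We use comoving polar coordinates $r$ and $\xi=(x,\xi')\in S^{d-1}$. The unit ball solves (1) with speed $U$ and potential $\varphi_0$, where
$$U=\frac d{1+(d-1)\epsilon},\qquad \varphi_0=\Big(r+\frac{U(\epsilon-1)}d\,r^{1-d}\Big)x .$$

### 2.2 Linear perturbation of moving balls

Let the interface be $r=1+h(\xi,t)$, with $h$ of mean zero, and let $\varphi=\varphi_0+\varphi_1$. To first order, with $\nabla$ the gradient on the sphere,
$$v_n=Ux+h_t-U\nabla x\cdot\nabla h,\qquad \varphi=\epsilon Ux+Uxh+\varphi_1,$$
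$$\partial_n\varphi=Ux+(d-1)(\epsilon-1)Uxh-\epsilon U\nabla x\cdot\nabla h-\mathcal D\varphi_1 .$$
Here $\mathcal D$ multiplies harmonics of degree $l\ge1$ by $l+d-2$ and annihilates constants. Eliminating $\varphi_1$ and setting $\tau=Ut$ gives
$$(1+\epsilon\mathcal D)h_\tau=(1-\epsilon)\operatorname{div}(h\nabla x)+\mathcal D(xh+\epsilon\nabla x\cdot\nabla h).\tag{2}$$

Fix a real homogeneous harmonic polynomial $P(\xi')$ of degree $m$. The normalized spherical harmonics $P(\xi')Z_l(x)$ of degree $l\ge m$, with $Z_l(1)>0$, span a *sector of order $m$*. We label them $Y_k$, and put
$$\delta=\tfrac{d-2}2,\quad k=l+\delta,\quad a=m+\delta-1,\quad b=\delta+1,\quad \mu=1/\epsilon,\quad M=\mu+\delta .$$
For $d=2$ the two sectors $m=0,1$ obey the same equations, and we take $a=0$ in both. The Gegenbauer recurrence reads
$$xY_k=s(k)Y_{k+1}+s(k-1)Y_{k-1},\qquad s(k)^2=\frac{(k-a)(k+a+1)}{4k(k+1)} .$$
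Applying the spherical Laplacian to it yields
$$\nabla x\cdot\nabla Y_k=-(k-\delta)s(k)Y_{k+1}+(k+\delta)s(k-1)Y_{k-1}.$$
For $h=\sum h_kY_k$ and $l\ge1$, equation (2) becomes
$$(k+M)\dot h_k=s(k)Q(k)h_{k+1}-s(k-1)\big((k-1)^2-b^2\big)h_{k-1},\tag{3}$$
$$Q(k)=k^2+2Mk+b^2-1=(k+p)(k+q).$$
The numbers $p,q$ are real exactly when
$$(d-2)\,\epsilon(\epsilon-1)\le1,\tag{H}$$
and we then order them as $0\le p\le M\le q$. Condition (H) holds for all $\epsilon$ if $d=2$, for $\epsilon\le(1+\sqrt5)/2$ if $d=3$, and for $\epsilon\le1$ in every dimension.

The translation mode $l=1$ does not act on $l=2$. Hence (3) closes on $k=\kappa+1,\kappa+2,\dots$, where $\kappa=\max(a,b)$. Set $h_k=\rho_kc_k$ with
$$\frac{\rho_{k+1}^2}{\rho_k^2}=\frac{(k^2-b^2)(k+M)}{Q(k)(k+M+1)} .$$
The system takes the skew-symmetric form
$$\dot c_k=\sqrt{w(k)}\,c_{k+1}-\sqrt{w(k-1)}\,c_{k-1},\qquad w(k)=\frac{s(k)^2(k^2-b^2)Q(k)}{(k+M)(k+M+1)},\tag{4}$$
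with $w(\kappa)=0$.

### 2.3 Formulation of the eigenvalue problem

As explained in [3], eigenfunctions must be allowed a singularity at the rear pole $x=-1$. We call $\lambda$ an *eigenvalue* if (2) has a solution $e^{\lambda\tau}h$, where $h\ne0$ is a distribution of mean zero that is smooth near the front pole $x=1$.

For $d=2$, (3) is the recurrence of [3] for the Taylor coefficients of the perturbed conformal map, and the two definitions agree. Averaging over rotations about the axis separates the sectors and preserves smoothness near the poles. It therefore suffices to treat one sector.

For $y>0$ define
$$\mathcal N(y)=(y-1)_++\frac1\pi\int_0^1\Big(\frac{2y}t-y^2-t^2\Big)_+^{1/2}\frac{dt}{1-t^2}.\tag{5}$$

**Theorem.** *Let $d\ge2$ and $\epsilon>0$.*

*(i) The eigenvalue $0$ belongs only to translations. The other eigenvalues of a sector are the zeros of an entire function $A$. They have negative real part and one-dimensional eigenspaces in that sector.*

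*Assume in addition (H).*

*(ii) The zeros of $A$ are real and simple. They form an infinite sequence $0>\lambda_{1,m}>\lambda_{2,m}>\cdots$, and*
$$\lambda_{1,m}^2\ge\frac{\epsilon(m+1)^2}{96\,(1+\epsilon(m+1))}.\tag{6}$$
*In particular, the union of the spectra of all sectors is discrete.*

*(iii) There are numbers $0<\alpha_{1,m}<\alpha_{2,m}<\cdots$, depending on $d$, such that $\lambda_{n,m}=-\alpha_{n,m}\epsilon^{1/2}(1+O(\epsilon))$ as $\epsilon\downarrow0$.*

*(iv) For fixed $d$ and $m$, uniformly in all $\epsilon$ satisfying (H),*
$$\frac{\mathcal N(\epsilon|\lambda_{n,m}|)}{\epsilon\,n}\longrightarrow1\qquad(n\to\infty).\tag{7}$$
*Hence $\lambda_{n,m}\sim-n$ for fixed $\epsilon$, while*
$$\alpha_{n,m}\sim c_*n^{3/2},\qquad c_*=4\big(\sqrt\pi\,\Gamma(\tfrac23)/\Gamma(\tfrac16)\big)^{3/2}=1.13254\ldots$$

We usually drop the index $m$ below.

## 3 Discreteness of the spectrum

The function
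$$\gamma(z)=\frac{\Gamma(z/2)}{\sqrt2\,\Gamma((z+1)/2)}$$
satisfies $\gamma(z)\gamma(z+1)=1/z$. Away from the negative axis, $\gamma(z)=z^{-1/2}(1+O(1/z))$. Put
$$g(k)=2k(k+M)\,\gamma(k-a)\gamma(k+a+1)\gamma(k-b)\gamma(k+b)\gamma(k+p)\gamma(k+q).\tag{8}$$
Then $g(k)g(k+1)=1/w(k)$. Moreover $g$ is holomorphic and $O(1/|k|)$ at infinity in $\operatorname{Re}k>\kappa$, and positive on the real axis there.

With $c_k=\sqrt{g(k)}\,y_k$, the eigenvalue equation for (4) is
$$y_{k+1}-y_{k-1}=\lambda g(k)y_k,\qquad y_\kappa=0 .$$
Theorem A of Appendix A provides a Jost solution $f(k,\lambda)$, entire in $\lambda$, such that
$$f(k-1,\lambda)-f(k+1,\lambda)=\lambda g(k)f(k,\lambda),\tag{9}$$
$$f(k,\lambda)f(k+1,-\lambda)+f(k,-\lambda)f(k+1,\lambda)=2 .\tag{10}$$
Define $A(\lambda)=f(\kappa,\lambda)$, so that $A(0)=1$. The solution with $y_{\kappa+1}=2$ is
$$y_k=A(\lambda)f(k,-\lambda)-(-1)^{k-\kappa}A(-\lambda)f(k,\lambda).\tag{11}$$

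We show that the two terms in (11) are singular at opposite poles. Let $\mathsf d_\pm$ be the distribution that evaluates $P(\partial_{\xi'})$ of a test function at $x=\pm1$. It lies in our sector, with coefficients proportional to $(\pm1)^{l-m}Z_l(1)$, where
$$Z_l(1)^2=\text{const}\cdot k\,\frac{\Gamma(k+m+\delta)}{\Gamma(k-m-\delta+1)} .$$
The operator $\mathcal K=(\delta^2-\Delta_{S^{d-1}})^{1/2}$ has eigenvalue $k$ on $Y_k$. Up to a smooth function, (11) therefore corresponds to
$$h=A(\lambda)\,\beta_+(\mathcal K)\mathsf d_++A(-\lambda)\,\beta_-(\mathcal K)\mathsf d_-,\qquad \beta_\pm(k)=\text{const}\cdot\frac{\rho_k\sqrt{g(k)}\,f(k,\mp\lambda)}{Z_l(1)},$$
with $\beta_\pm$ cut off at small $k$.

Since $\rho_k^2$ is a quotient of gamma functions, Stirling's formula and Theorem A(a) show that $\beta_\pm$ and $1/\beta_\pm$ are holomorphic and polynomially bounded in a right half plane. By Cauchy's estimates their $j$-th derivatives are $O(k^{C-j})$ on the real axis.

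A function of $\mathcal K$ obeying such bounds is a pseudodifferential operator, so it does not enlarge singular supports [11]. We apply this to both $\beta_\pm$ and $1/\beta_\pm$. It follows that the singular support of $\beta_\pm(\mathcal K)\mathsf d_\pm$ is exactly the pole $x=\pm1$.

Thus $h$ is smooth at the front if and only if $A(\lambda)=0$. For $\lambda\neq0$ the amplitude with $l=1$, if present, is determined by (3). For $\lambda=0$ only translations remain, because $A(0)\ne0$.

## 4 Absence of eigenvalues with non-negative real part

We adapt the monotonicity argument of [3, Sect. 4.2]. For $k\in\kappa+\mathbb N_0$ put $j_k=\operatorname{Re}[f(k,\lambda)\overline{f(k+1,\lambda)}]$. By (9),
$$j_{k-1}-j_k=\operatorname{Re}\lambda\;g(k)|f(k,\lambda)|^2 .\tag{12}$$
Since $f(k)/f(k+1)\to1$, we have $j_k>0$ for large $k$. If $\operatorname{Re}\lambda\ge0$, then (12) gives $j_\kappa>0$, so $A(\lambda)\ne0$. This completes the proof of (i).

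## 5 Absence of non-real eigenvalues

From now on we assume (H).

We shall use an elementary fact. Let $\theta(t)$ be positive and strictly convex, with limit $0$ at infinity. The solution of $\tilde\theta(t)+\tilde\theta(t+1)=\theta(t)$ that vanishes at infinity is $\tilde\theta(t)=\sum_{j\ge0}(-1)^j\theta(t+j)$. The differences of $\theta$ are positive and decreasing, so
$$0<\tilde\theta(t)-\tilde\theta(t+1)<\theta(t)-\theta(t+1),\qquad \tfrac12\theta<\tilde\theta<\theta .\tag{13}$$

Sections 5.1–5.3 apply to $g$ and to two related coefficients, both $O(|k|^{-3/2})$:
$$g^{[\eta]}(k)=\frac{g(k)}{\sqrt{1+\eta k}}\qquad(0<\eta<\tfrac12),$$
$$g_0(k)=\sqrt2\,k\gamma(k)\,\gamma(k-a)\gamma(k+a+1)\gamma(k-b)\gamma(k+b).$$
Each of the three has the form $\gamma(k-a)\gamma(k-b)\hat g(k)$. The factor $\hat g$ is positive for $k>0$ and holomorphic in $\operatorname{Re}k>-c$ for some $c>0$. Indeed $a+1\ge\frac12$, and a pole at $k=0$, when present, is cancelled by the factor $k$.

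### 5.1 An auxiliary entire function

Let $\kappa'=\min(a,b)\ge-\frac12$. The difference $\nu=\kappa-\kappa'$ is an integer, equal to $|m-2|$ for $d\ge3$ and to $1$ for $d=2$. By (9), the function
$$u(k,\lambda)=\frac{f(k,\lambda)}{\Gamma\big(\frac{k-a+1}2\big)\Gamma\big(\frac{k-b+1}2\big)}$$
satisfies
$$u(k-1)=\tfrac\lambda2\hat g(k)u(k)+\tfrac14(k-a)(k-b)u(k+1).\tag{14}$$
This continues $u$ holomorphically to $\operatorname{Re}k>-1-c$.

The last term of (14) vanishes at $k=\kappa$. Hence $\nu$ steps give $u(\kappa',\lambda)=\Pi(\lambda)u(\kappa,\lambda)$, where $\Pi$ is a real polynomial of exact degree $\nu$ with $\Pi(-\lambda)=(-1)^\nu\Pi(\lambda)$.

The two functions $v_\pm(k)=e^{\mp i\pi k/2}u(k,\pm\lambda)$ are linearly independent by (10). Both solve
$$v(k-1)+\tfrac14(k-a)(k-b)v(k+1)=\tfrac{i\lambda}2\hat g(k)v(k).\tag{15}$$
With a prime on $u$ or $v$ denoting $\partial_k$, define the entire function
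$$E(\lambda)=i^{-\nu}\big[v_+(\kappa)v_-'(\kappa')-v_-(\kappa)v_+'(\kappa')\big].$$
Written out,
$$E(\lambda)=(-1)^\nu u(\kappa,\lambda)u'(\kappa',-\lambda)-u(\kappa,-\lambda)u'(\kappa',\lambda)+i\pi\,\Pi(\lambda)u(\kappa,\lambda)u(\kappa,-\lambda).\tag{16}$$
Setting $E^*(\lambda)=\overline{E(\bar\lambda)}$, we obtain, with a nonzero constant,
$$E(\lambda)-E^*(\lambda)=\text{const}\cdot\Pi(\lambda)A(\lambda)A(-\lambda).\tag{17}$$

### 5.2 The zeros of $E$ lie in the lower half plane

Suppose $E(\lambda)=0$. Then some combination $v\not\equiv0$ of $v_\pm$ satisfies $v(\kappa)=v'(\kappa')=0$.

By (15), $v$ vanishes at all points $\kappa-j$, $j\in\mathbb N_0$, of its domain. The product $(k-a)(k-b)v(k+1)$ has a double zero at $\kappa'$, both for $\nu=0$ and for $\nu\ge1$. So (15) also shows that $v$ vanishes to second order at all points $\kappa'-j$.

The function $\Gamma(\frac{z+1}2)/\sin\frac{\pi z}2$ has only simple poles, located at $z=0,-1,-2,\dots$ and $z=2,4,\dots$. Since $\kappa'+2\ge\frac32$, it follows that
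$$F(k)=v(k)\,\frac{\Gamma\big(\frac{k-a+1}2\big)\Gamma\big(\frac{k-b+1}2\big)}{\sin\frac{\pi(k-a)}2\,\sin\frac{\pi(k-b)}2}$$
is holomorphic on the closed strip $|\operatorname{Re}k|\le1$.

By Theorem A(a) and finitely many steps of (9), $f$ is polynomially bounded in this strip for $|\operatorname{Im}k|\ge1$. Therefore $F=O(|k|^Ce^{-\pi|\operatorname{Im}k|/2})$ there. The reflection formula $\gamma(z)\tan\frac{\pi z}2=\gamma(1-z)$ turns (15) into
$$F(k-1)+F(k+1)=i\lambda\,G(k)F(k),\qquad G(k)=\gamma(1+a-k)\gamma(1+b-k)\hat g(k).$$

Multiply by $\overline{F(-\bar k)}$ and integrate over the imaginary axis. In the two terms on the left, move the contour to $\operatorname{Re}k=\pm\frac12$. The result is
$$\int_{\mathbb R}\Big(|F(\tfrac12+iy)|^2+|F(-\tfrac12+iy)|^2\Big)dy=i\lambda\int_{\mathbb R}G(iy)|F(iy)|^2dy.\tag{18}$$

We claim that $\operatorname{Re}G(iy)>0$ for $y\neq0$. By conjugation we may take $y>0$. The function $\theta(t)=\arg(t+iy)$ is strictly convex on $t\ge0$, and $\gamma(z)\gamma(z+1)=1/z$ gives $\arg\gamma(t+iy)=-\tilde\theta(t)$. The two factors of $G$ containing $a$ are complex conjugates. For the coefficient (8) we thus find
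$$\arg G(iy)=\frac\pi2+\theta(M)-\tilde\theta(p)-\tilde\theta(q)-\big[\tilde\theta(b)-\tilde\theta(b+1)\big].$$
By (13), the bracket is positive and less than
$$\theta(b)-\theta(b+1)=\arctan\frac y{y^2+b(b+1)}<\frac\pi4 .$$
Since $p+q=2M$, convexity and (13) give $\tilde\theta(p)+\tilde\theta(q)>\theta(M)$. Also $\tilde\theta(p)<\pi/2$ and $\tilde\theta(q)<\theta(M)$. Hence
$$-\frac\pi4<\arg G(iy)<\frac\pi2 .$$
For $g^{[\eta]}$ the argument decreases by less than $\pi/4$. For $g_0$ we have $p=0$ and the terms with $M$ and $q$ are absent, so $|\arg G|<\pi/4$. This proves the claim in all three cases.

The left side of (18) is positive, and the integral on the right has positive real part. Therefore $\operatorname{Re}(i\lambda)>0$, that is, $\operatorname{Im}\lambda<0$.

### 5.3 Reality and simplicity

Consider first $g^{[\eta]}$ or $g_0$. Expression (16) is unchanged when $f$ is multiplied by $e^{c_0\lambda}$. By Theorem A(e), recurrence (14) and Cauchy's estimate, $E$ therefore has order at most $2/3$.

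Hadamard's theorem gives $E(\lambda)=E(0)\prod(1-\lambda/e_j)$, with $\operatorname{Im}e_j<0$ by Section 5.2. Comparing factors, we get
$$|E^*(\lambda)|\le|E(\lambda)|\qquad(\operatorname{Im}\lambda\ge0).\tag{19}$$

Now $|g^{[\eta]}-g|\le C\eta^{1/2}|k|^{-1/2}$. By Theorem A(d) and (14), the corresponding functions $E$ converge locally uniformly as $\eta\downarrow0$. Thus (19) holds for $g$ as well.

In each case $\Theta=E^*/E$ is holomorphic on the closed upper half plane, with $|\Theta|\le1$. By (17), $\Theta\not\equiv1$, and $\Theta=1$ at every zero of $A$ in that half plane. The harmonic function $1-\operatorname{Re}\Theta$ is positive in the open half plane, so such zeros are real. Hopf's boundary lemma gives $\Theta'\ne0$ at them, so they are simple by (17).

Since $A$ is real on the real axis, all its zeros are real and simple. They are negative by Section 4. For the coefficient $g$, Theorem A(c) now gives
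$$A(\lambda)=e^{c_1\lambda}\prod_n\Big(1-\frac\lambda{\lambda_n}\Big)e^{\lambda/\lambda_n}.\tag{20}$$

### 5.4 A bound for the first eigenvalue

Applying (13) to $\theta=t^{-2}$ gives $(\log\gamma)''(t)>1/(2t^2)$. For $k>\kappa$, convexity of $t^{-2}$ then yields
$$(\log g)''>\tfrac12\big[(k-b)^{-2}+(k+b)^{-2}+(k+p)^{-2}+(k+q)^{-2}\big]-k^{-2}-(k+M)^{-2}\ge0 .$$
So $g$ is strictly log-convex.

For $k\in\kappa+\mathbb N_0$ put
$$\sigma(k)=\partial_\lambda\log\frac{f(k,\lambda)}{f(k+1,\lambda)}\Big|_{\lambda=0},\qquad S(k)=-\partial_\lambda^2\log f(k,\lambda)\Big|_{\lambda=0}.$$
Both tend to zero by Theorem A(a). Expanding (9) and (10) in $\lambda$ gives
$$\sigma(k-1)+\sigma(k)=g(k),\qquad S(k)+S(k+1)=\sigma(k)^2 .$$
By (13), $\sigma$ is positive and decreasing, and $\sigma(\kappa)<g(\kappa+1)$. Consequently $S(\kappa)\le\sigma(\kappa)^2$. Using (20) and log-convexity,
$$\sum_n\lambda_n^{-2}=S(\kappa)\le g(\kappa+1)^2\le g(\kappa+\tfrac12)\,g(\kappa+\tfrac32)=\frac1{w(\kappa+\frac12)}.\tag{21}$$

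At $k=\kappa+\frac12$ we have $(k-a)(k-b)=(2\nu+1)/4$, together with
$$(k+a+1)(k+b)\ge k(k+1),\qquad Q(k)\ge k(k+M),\qquad k+M+1\le2k+\mu .$$
Hence $w(k)\ge\frac{2\nu+1}{16}\cdot\frac k{2k+\mu}$. Since $2\nu+1\ge(m+1)/3$ and $k\ge(m+1)/2$, inequality (6) follows. Section 6.2 will show that there are infinitely many eigenvalues.

## 6 The eigenvalues for $\epsilon\downarrow0$ and for large index

### 6.1 Eigenvalues with fixed index

As $\epsilon\downarrow0$ we have $p=O(\epsilon)$ and $q=2\mu+O(1)$. Uniformly in $\operatorname{Re}k\ge\kappa+1$,
$$\frac{\sqrt\epsilon\,g(k)}{g_0(k)}=\sqrt{2\epsilon}\,(k+M)\gamma(k+q)\frac{\gamma(k+p)}{\gamma(k)}=\frac{1+\epsilon k}{\sqrt{1+\epsilon k/2}}\,\big(1+O(\epsilon)\big).$$
It follows that $|\sqrt\epsilon\,g|\le C/|k|$ and $|\sqrt\epsilon\,g-g_0|\le C\epsilon|k|^{-1/2}$. Let $A_0$ be the Jost function of $g_0$. Theorem A(d) gives, locally uniformly in $z$,
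$$A(\sqrt\epsilon\,z)=A_0(z)+O(\epsilon).\tag{22}$$

For a coefficient that is $O(|k|^{-3/2})$, let $\hat f$ be the normalized solution of Theorem A(e). Summing (9) gives
$$\hat f(k-1,z)=1+z\sum_{j\ge0}g_0(k+2j)\hat f(k+2j,z).\tag{23}$$
All Taylor coefficients of $\hat f(\kappa,\cdot)$ are therefore positive. This function has order less than one and is not a polynomial, so it has infinitely many zeros $-\alpha_n$. They are negative and simple by Section 5.3. Rouché's theorem and (22) prove (iii).

By (6), only finitely many sectors compete for the slowest mode when $\epsilon\le1$. The full spectral gap is thus $\epsilon^{1/2}(1+O(\epsilon))\min_m\alpha_{1,m}$.

The linear term of (23) also gives the sum rule $\sum_n1/\alpha_n=\sum_{j\ge0}g_0(\kappa+1+2j)$. In the plane this sum telescopes:
$$\sum_n\frac1{\alpha_n}=\sum_{j\ge0}\frac{\Gamma(j+\frac12)}{2\,(j+1)!}=\sqrt\pi .$$

### 6.2 Eigenvalues with large index

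In this subsection no constant depends on $\epsilon$ or on the level $\Lambda>0$. Let $N(\Lambda)$ count the eigenvalues of the sector with $0<|\lambda_n|\le\Lambda$. Put
$$\bar N(\Lambda)=\mu\,\mathcal N(\Lambda/\mu),\qquad \Omega(k)=\frac{k^{3/2}(k+2\mu)^{1/2}}{k+\mu},$$
and define $T=T(\Lambda)$ by $\Omega(T)=\Lambda$.

One computes
$$\frac{k\Omega'}\Omega=1+\frac{\mu^2}{(k+\mu)(k+2\mu)}\in(1,\tfrac32].$$
Hence $T(\Lambda y)/T(\Lambda)$ lies between $y$ and $y^{2/3}$. By Appendix B, $\bar N/T$ is bounded above and below by positive constants. From (8),
$$\log\big(g(k)\Omega(k)/2\big)=O(1/k)\qquad(k\ge\kappa+1).\tag{24}$$

**The Jost function on the positive axis.** Let $\lambda>0$. Sums and products of log-convex functions are log-convex. Applying (23) to $g^{[\eta]}$ shows that each Taylor coefficient of $\hat f$ is log-convex in $k$, and so is $\hat f(\cdot,\lambda)$. Letting $\eta\downarrow0$, we find that $f(\cdot,\lambda)$ is log-convex.

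Thus $\psi_k=\log(f(k,\lambda)/f(k+1,\lambda))$ decreases to zero. Equation (9) reads $e^{\psi_{k-1}}-e^{-\psi_k}=\lambda g(k)$, whence
$$\psi_k\le\operatorname{arsinh}(\lambda g(k)/2)\le\psi_{k-1}.$$
Telescoping gives
$$0\le\sum_{k\ge\kappa+1}\big[\psi_{k-1}-\operatorname{arsinh}(\lambda g(k)/2)\big]\le\psi_\kappa\le\log\big(1+\lambda g(\kappa+1)\big).$$

Fix $\zeta>0$ and let $B(z)=\operatorname{arsinh}(\zeta z)-\zeta\operatorname{arsinh}z$. By Theorem A(a), $\log f(k,\zeta\Lambda)-\zeta\log f(k,\Lambda)\to0$ as $k\to\infty$. Since $\Lambda g(\kappa+1)\le C(1+T)^{3/2}$, we obtain
$$\log A(\zeta\Lambda)-\zeta\log A(\Lambda)=\sum_{k\ge\kappa+1}B\big(\Lambda g(k)/2\big)+O(\log(2+T)).$$

The function $B$ is monotone, and $|zB'(z)|\le C\min(1,z^3)$. By (24), replacing $g/2$ by $1/\Omega$ costs at most
$$C\sum_k k^{-1}\min\big(1,(T/k)^3\big)=O(\log(2+T)).$$
By monotonicity, replacing the sum by the integral over $(0,\infty)$ costs at most $\int_0^{\kappa+1}|B(\Lambda/\Omega)|\,dk$, which is of the same order. Evaluating the left side by (20) gives
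$$\zeta(1-\zeta)\int_0^\infty\frac{N(\Lambda y)\,dy}{y(y+1)(y+\zeta)}=\int_0^\infty B\Big(\frac\Lambda{\Omega(k)}\Big)dk+O(\log(2+T)).\tag{25}$$

With $\bar N$ in place of $N$, (25) holds exactly. Indeed, both sides then vanish at $\zeta=0$ and $\zeta=1$. Their second derivatives in $\zeta$ agree by Theorem B, after the substitution $k=\mu s$.

**Inversion.** Taking $\zeta=\frac12$ in (25) gives $N(\Lambda)\le C(1+T)$. By (21) and (24), $N(\Lambda)=0$ unless $T$ exceeds a positive constant. Hence $N(\Lambda)\le CT(\Lambda)$ for all $\Lambda$.

Take any sequence $(\epsilon_j,\Lambda_j)$ with $T_j\to\infty$. The functions $N(\Lambda_jy)/T_j$ and $\bar N(\Lambda_jy)/T_j$ are bounded by $C(y+y^{2/3})$. Pass to a subsequence with two properties:

- The first function converges pointwise to a monotone function $N_\infty$, as Helly's theorem allows.
- The numbers $\epsilon_j\Lambda_j$ converge in $[0,\infty]$.

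By Appendix B, the second function then converges to a continuous positive function $\bar N_\infty$. Dominated convergence in (25) yields
$$\int_0^\infty\frac{N_\infty(y)-\bar N_\infty(y)}{y(y+1)}\,\frac{dy}{y+\zeta}=0\qquad(\zeta>0,\ \zeta\neq1).$$
The Stieltjes transform is injective, so $N_\infty=\bar N_\infty$ almost everywhere. Monotonicity and continuity extend this to every $y$, in particular to $y=1$.

We have shown that $N(\Lambda)/\bar N(\Lambda)\to1$ as $T\to\infty$, uniformly in $\epsilon$. So there are infinitely many eigenvalues, which completes (ii). At $\Lambda=|\lambda_n|$ we have $n=N(\Lambda)\le CT$, which gives (7).

The remaining statements of (iv) follow from the behavior of $\mathcal N$ at $\infty$ and at $0$. For the second, let $\epsilon\downarrow0$ at fixed $n$ and use (iii) together with the uniformity of (7).

## 7 Behavior of the harmonic amplitudes

Although the eigenfunctions are singular, the eigenvalues govern the relaxation of smooth perturbations. Let $J$ be the matrix in (4). Since $\sum w(k)^{-1/2}=\infty$, Carleman's criterion [12] shows that $J$ is essentially skew-adjoint on $\ell^2$. Smooth solutions of (2) thus give orbits of $e^{\tau J}$.

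Let $e$ be the first basis vector. For $\operatorname{Re}\lambda>0$, the sequence $(-1)^{k-\kappa-1}\sqrt{g(k)}f(k,\lambda)$ is square summable by (12). By (9), $\lambda-J$ maps it to $A(\lambda)g(\kappa+1)^{-1/2}e$. Hence
$$\langle e,(\lambda-J)^{-1}e\rangle=g(\kappa+1)\,\frac{f(\kappa+1,\lambda)}{A(\lambda)} .$$
This is continuous up to the imaginary axis, where by (10) its real part is $g(\kappa+1)/|A|^2$. The spectral theorem and (20) give
$$\langle e,e^{\tau J}e\rangle=\frac{g(\kappa+1)}\pi\int_{\mathbb R}\frac{e^{iy\tau}\,dy}{\prod_n(1+y^2/\lambda_n^2)}.\tag{26}$$

Up to a constant, (26) is the convolution of the densities $\frac12|\lambda_n|e^{-|\lambda_n\tau|}$. It is therefore positive, even and log-concave. In particular, if a ball is perturbed by an ellipsoidal harmonic of one sector, the amplitude of that harmonic decreases monotonically and never changes sign.

Every basis vector is a polynomial in $J$ applied to $e$. The integrand of (26) decays faster than any power on horizontal lines, so we may differentiate and shift the contour. For initial data consisting of finitely many harmonics, each amplitude with $l\ge2$ then satisfies, for every $n_0$,
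$$h_k(\tau)=\sum_{n\le n_0}C_{k,n}e^{\lambda_n\tau}+O(e^{\lambda_{n_0+1}\tau})\qquad(\tau\to\infty).$$

## 8 Conclusion and outlook

Throughout the physical range of $\epsilon$, and in every dimension, the translating ball has no oscillatory eigenmodes. Its spectral gap closes like $\epsilon^{1/2}$. The constant $1.13254$, obtained formally in [3] for the plane, is exact and does not depend on the dimension or the sector. The $n^{3/2}$ law holds for $1\ll n\ll1/\epsilon$, and $\mathcal N$ describes how it gives way to linear growth.

Two points remain open. For $d\ge3$ and $(d-2)\epsilon(\epsilon-1)>1$ we have proved only part (i), because the phase estimate of Section 5.2 uses real $p$ and $q$. Also, (7) is a leading-order law, and it does not establish the shift $n+\frac12$ predicted in [3].

## Appendix A: The Jost solution

**Theorem A.** *Let $\kappa\ge1$. Let $g$ be holomorphic for $\operatorname{Re}k>\kappa$ and real on the real axis, with $|g(k)|\le C_0/|k|$ for $\operatorname{Re}k\ge\kappa+1$. Then (9) has a solution $f$, holomorphic for $\operatorname{Re}k>\kappa-1$ and $\lambda\in\mathbb C$. It is real for real arguments, depends only on the product $\lambda g$, and equals $1$ at $\lambda=0$. Moreover:*

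*(a) For bounded $\lambda$ and large $\operatorname{Re}k$, $\log f=\lambda L(k)+O(1/\operatorname{Re}k)$, where $L(k)=O(\log|k|)$ and $L(k)-L(k+1)=O(1/\operatorname{Re}k)$.*

*(b) Identity (10) holds.*

*(c) The function $f(\kappa,\cdot)$ has order at most one.*

*(d) Suppose two such coefficients, with the same $C_0$, differ by at most $\eta|k|^{-1/2}$ on $\operatorname{Re}k\ge\kappa+1$. Then their solutions differ by $O(\eta)$, locally uniformly for $\operatorname{Re}k\ge\kappa$ and $\lambda\in\mathbb C$.*

*(e) If $g=O(|k|^{-3/2})$, then for some real $c_0$ the function $\hat f=e^{c_0\lambda}f$ tends to $1$ as $k\to+\infty$ along horizontal lines. It satisfies $|\hat f|\le\exp(C|\lambda|^{2/3})$ for $\operatorname{Re}k\ge\kappa$.*

**Proof.** Let $\|\cdot\|_R$ be the supremum norm on $\operatorname{Re}k>R$. For bounded holomorphic $\phi$ define
$$\mathcal S\phi(k)=\frac12\int_{\mathbb R}\frac{\phi(k+\frac12+iy)}{\cosh\pi y}\,dy .$$
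Then $\|\mathcal S\phi\|_R\le\frac12\|\phi\|_R$. Integrating $\phi(k+z)/\sin\pi z$ around the strip $|\operatorname{Re}z|<\frac12$ gives $\mathcal S\phi(k-1)+\mathcal S\phi(k)=\phi(k)$.

Let $\ell\ge2$, $|\lambda|\le\ell$ and $R\ge R_0=\kappa+2+10C_0\ell$, so that $|\lambda|\,\|g\|_R\le\frac1{10}$. The map
$$\psi\mapsto\mathcal S\log(1+\lambda ge^\psi)$$
is a contraction of the unit ball of $\|\cdot\|_R$. Its fixed point is holomorphic in $(k,\lambda)$ and, by uniqueness, independent of $R$ and $\ell$. It obeys $\|\psi\|_R\le2|\lambda|\,\|g\|_R$ and
$$e^{\psi(k-1)+\psi(k)}=1+\lambda g(k)e^{\psi(k)}.\tag{27}$$

Put $\sigma=\mathcal Sg$ and $\chi=\psi-\lambda\sigma$. Then $\|\chi\|_R\le C\ell^2/R^2$. For $\operatorname{Re}k\ge\kappa+2$ we have $\sigma=O(1/\operatorname{Re}k)$ and, by Cauchy's estimate, $\sigma'=O((\operatorname{Re}k)^{-2})$. Define
$$L(k)=\sum_{j\ge0}\big[\sigma(k+j)-\sigma(\kappa+2+j)\big],\qquad \log f=\lambda L(k)+\sum_{j\ge0}\chi(k+j).$$
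The $j$-th term of $L$ is $O(\min\{(j+1)^{-1},|k|(j+1)^{-2}\})$, and $L(k)-L(k+1)=\sigma(k)$. This gives (a).

Since $f(k)/f(k+1)=e^{\psi(k)}$, equation (27) is equivalent to (9). The recurrence then continues $f$ to $\operatorname{Re}k>\kappa-1$.

(b) The left side of (10) has period $1$ by (9), and it tends to $2$ by (a).

(c) Near $k=R_0$ we have $|\log f|\le C\ell\log\ell$. Reaching $k=\kappa$ takes $O(\ell)$ steps of (9). Each step multiplies $\max(|f(k)|,|f(k+1)|)$ by at most $1+C\ell$.

(d) The fixed points of the two contractions differ by $O(\eta R^{-1/2})$ in $\|\cdot\|_R$. The gradient of $(z,\psi)\mapsto\log(1+ze^\psi)-z$ is $O(|z|+|\psi|)$, so the two functions $\chi$ differ by $O(\eta R^{-3/2})$. So do the two functions $\sigma'$. These bounds are summable, and finitely many steps of (9) finish the argument.

(e) Take $c_0=\sum_j\sigma(\kappa+2+j)$. Then $\log\hat f=\sum_j\psi(k+j)\to0$. Iterating (9) from infinity gives
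$$|\hat f(k)|\le\prod_{j\ge1}\big(1+|\lambda g(k+j)|\big)\le\exp\big(C|\lambda|^{2/3}\big).\qquad\square$$

## Appendix B: The crossover function

**Theorem B.** *The function $\mathcal N$ in (5) is continuous and positive. It satisfies $\mathcal N(y)\sim(y/c_*)^{2/3}$ as $y\downarrow0$, and $\mathcal N(y)=y+O(1)$ as $y\to\infty$. With $\omega(s)=s^{3/2}(s+2)^{1/2}/(s+1)$ and $\lambda>0$,*
$$\int_0^\infty\frac{\lambda\,ds}{(\omega^2+\lambda^2)^{3/2}}=2\int_0^\infty\frac{\mathcal N(y)\,dy}{(\lambda+y)^3}.\tag{28}$$

**Proof.** The radicand in (5) is positive for small $t$, and it is at most $\min(2y/t,\ t^{-2}-t^2)$. This gives positivity and, by dominated convergence, continuity.

For large $y$ the integrand is supported in $t\le2/y$, and the integral is $O(1)$. For small $y$, the substitution $t=(2y)^{1/3}v$ gives
$$\mathcal N(y)\sim\frac{(2y)^{2/3}}\pi\int_0^1(v^{-1}-v^2)^{1/2}dv=\frac{(2y)^{2/3}\,\Gamma(\frac16)}{4\sqrt\pi\,\Gamma(\frac23)}=\Big(\frac y{c_*}\Big)^{2/3}.$$

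To prove (28), define $t\in(0,1)$ by $s^2/t-s(s+2)t=2\lambda(1+s)$. With $W=t^2+\lambda^2+2\lambda/t$ we have
$$1+s=\frac{1+\lambda t+t\sqrt W}{1-t^2},\qquad \frac{s^2}t+s(s+2)t=2(1+s)\sqrt{\omega^2+\lambda^2}.$$
Implicit differentiation shows that $t$ increases from $0$ to $1$ with $s$, and that
$$\frac{ds}{\sqrt{\omega^2+\lambda^2}}=\frac{(1+s)\,dt}{t\sqrt W}=\Big(\frac{\lambda+1/t}{\sqrt W}+1\Big)\frac{dt}{1-t^2}.$$
Since $1-t\sim(1+\lambda)/s$ for large $s$,
$$\lim_{s_1\to\infty}\Big[\int_0^{s_1}\frac{ds}{\sqrt{\omega^2+\lambda^2}}-\log2s_1\Big]=-\log(1+\lambda)+\int_0^1\Big(\frac{\lambda+1/t}{\sqrt W}-1\Big)\frac{dt}{1-t^2}.\tag{29}$$

Now $W=(\lambda+y_-)(\lambda+y_+)$, where $y_\pm=1/t\pm(t^{-2}-t^2)^{1/2}$ are positive. The Stieltjes transform of the semicircle over $[y_-,y_+]$ is
$$\frac1\pi\int_0^\infty\Big(\frac{2y}t-y^2-t^2\Big)_+^{1/2}\frac{dy}{\lambda+y}=\lambda+\frac1t-\sqrt W .$$
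Differentiate this in $\lambda$ and apply Tonelli's theorem. The last integral in (29) becomes
$$\int_0^\infty\frac{\mathcal N(y)-(y-1)_+}{(\lambda+y)^2}\,dy .$$
Finally, differentiate (29) in $\lambda$ and use $2\int_1^\infty(y-1)(\lambda+y)^{-3}dy=1/(1+\lambda)$. This gives (28). $\square$
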